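\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\hh}{\mathfrak h}
\newcommand{\VV}{\mathcal V}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Convergence of MCTDHF]{Convergence of the multi-configuration time-dependent Hartree--Fock hierarchy for Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the Multi-Configuration Time-Dependent Hartree--Fock (MCTDHF) approximation converges to the Schr\"odinger dynamics of a molecule when the number $K$ of orbitals tends to infinity. The interactions are Coulombic, the initial state is arbitrary in $L^2$, and nothing is assumed on the occupation numbers. The equations with regularized density matrix, started from the first $K$ elements of a basis, converge for every initial state. Their error is bounded by a truncation error of the basis, uniformly in the regularization parameter down to the size of that error. It decays algebraically in $K$ for localized $H^2$ data. The equations without regularization also converge for every initial state, once the initial datum is smoothed and a vanishing correction, independent of the state, is added to it. Some such precaution is necessary: for an atom, there are smooth states whose truncations on natural orbitals generate MCTDHF solutions that stay away from the exact one.
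\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the convergence of the \emph{multi-configuration time-dependent Hartree--Fock} (MCTDHF) approximation \cite{Caillat,BCMT}. In this method the wave-function is a linear combination of Slater determinants built on $K$ moving orbitals. Methods of this family are commonly said to become exact as $K\to\infty$ (see \cite{Mol} for a recent instance). It is clear that the sets of trial functions exhaust the Hilbert space. The convergence of the \emph{flows} is another matter, because the orbitals obey a nonlinear law and need not span the directions required by the exact solution.

We consider $N\ge2$ electrons with $q\ge1$ spin states, and fixed nuclei of charges $z_m>0$ located at $y_1,\dots,y_M\in\R^3$. The one-particle space is $\hh=L^2(\R^3;\mathbb C^q)$ and the Hamiltonian is
\[
\HH=\HH_0+V,\qquad \HH_0=\sum_{i=1}^Nh_i,\qquad V=\sum_{i<j}v_{ij},
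\]
\[
h=-\frac12\Delta-\sum_{m=1}^M\frac{z_m}{|x-y_m|},\qquad v_{ij}=\frac1{|x_i-x_j|}.
\]
It is self-adjoint on $\hh^{\otimes N}$, with domain $H^2$, and leaves the antisymmetric subspace $L^2_\wedge$ invariant. The function to be approximated is
\[
\Psi_E(t)=e^{-it\HH}\Psi^0,\qquad \Psi^0\in L^2_\wedge,\quad \|\Psi^0\|=1 .
\]

\medskip
For fixed $K$, the Cauchy problem was solved by Koch and Lubich \cite{KL} for smooth bounded potentials, and by Bardos, Catto, Mauser and Trabelsi \cite{BCMT} for Coulomb potentials. Solutions exist as long as the one-body density matrix $\Gamma$ is invertible. Lubich \cite{Lubich} proved that variational approximations are quasi-optimal on time intervals which depend on the curvature of the manifold of trial functions, hence here on $\Gamma^{-1}$. The work closest to ours is that of Conte and Lubich \cite{CL}, for distinguishable particles and bounded potentials. They prove convergence under lower bounds on the singular values of the coefficient tensor and approximability conditions on the wave-function, and they point to reasons for failure in other cases. The error bounds for low-rank integrators which do not involve small singular values \cite{KLW,CKL} assume instead that the normal part of the vector field is small, and this is what has to be proved here. On the computational side, the choice of weakly occupied orbitals is discussed in \cite{LF,Manthe}, and instabilities are reported in \cite{HBB}. We know of no convergence theorem for Coulomb systems, nor of any that covers all initial states.

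\medskip
We give three results. In practice $\Gamma$ is regularized, for instance into $\Gamma+\eps$. Theorem~\ref{th:reg} shows that this scheme converges for every $\Psi^0$, with an a priori error bound. Theorem~\ref{th:main} shows that the unregularized equations converge for every $\Psi^0$ after a vanishing modification of the initial datum. Theorem~\ref{th:no} shows that the unconditional statement is false.

Our starting point is the approach of \cite{BCMT}. There the trial functions of full rank form the base of a fiber bundle on which $\Gamma$ is the metric. A gauge is chosen in which only $V$ drives the nonlinear motion, and degeneracy of $\Gamma$ is prevented either by regularization or by a condition on the initial datum. As observed in \cite[Section 5]{BCMT}, $\|\Gamma^{-1}\|\ge K/N$, so that no uniform invertibility survives the limit $K\to\infty$. We show that a weaker non-degeneracy is enough, namely in the directions in which $V\Psi_E$ lies, and that the same two devices can enforce it. For the regularized equations we add to the error a distance between the orbital spaces, with weight $\eps$; the first-order terms then cancel. For the original equations we attach each orbital that must be kept to a group of remote spectator electrons. The Coulomb singularity turns out to be exactly critical for this construction, and the estimate is closed by Osgood's lemma.

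Several ingredients come from elsewhere. The use of curvature in the error estimate goes back to \cite{Lubich}, and regularized variational dynamics is analyzed as a penalized least squares problem in \cite{FLLN}. The smoothing estimate is due to Kato and Yajima \cite{KY}. The exponential factor used in the Appendix is that of \cite{HOS}. The spectators are a form of the familiar purification of a density matrix, and Lemma~\ref{lem:dom} uses the usual dyadic chaining.

\medskip
The paper is organized as follows. Section~\ref{sec:flow} describes the flow and its defect, and gives an a priori estimate in $L^2$ that does not depend on $K$. Section~\ref{sec:reg} deals with the regularized equations and Section~\ref{sec:main} with the original ones. The counterexample is in Section~\ref{sec:no}. Section~\ref{sec:ext} contains extensions and the limits of our results. The proof of a regularity lemma is postponed to the Appendix.

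\medskip
\noindent\textbf{Notation.} Scalar products are antilinear in the first argument, and $\|\cdot\|$ is the $L^2$ norm. If $B$ acts on $\hh$, then $B_i$ is $B$ acting on the $i$-th particle. For an orthogonal projector $P$ on $\hh$ we write $Q=1-P$ and $\Pi=P^{\otimes N}$, so that
\begin{equation}\label{PiQ}
1-\Pi\le\sum_{i=1}^NQ_i .
\end{equation}
We denote by $a^*(f)$ and $a(f)$ the creation and annihilation operators. The \emph{rank} of $\Psi$ is that of its one-body density operator $\gamma_\Psi$. Unless otherwise stated, constants $C$ depend only on $N$, $q$, the nuclei and the final time $T$. They never depend on $K$ or $\eps$.

\section{The flow on the fiber bundle and its defect}\label{sec:flow}

\subsection{Working equations}
Let $K\ge N$ and let $\Phi=(\phi_1,\dots,\phi_K)$ be orthonormal in $\hh$. Let $\Phi_\sigma$ be the normalized Slater determinants built on $\Phi$, and let $\Psi=\sum_\sigma c_\sigma\Phi_\sigma$. We denote by $P$ the projector onto the span of the orbitals. The density matrix and the differential of $\Psi$ with respect to the orbitals are
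\[
\Gamma_{kl}=\langle a(\phi_k)\Psi,a(\phi_l)\Psi\rangle,\qquad
D\xi=\sum_{k=1}^Ka^*(\xi_k)a(\phi_k)\Psi\quad\text{for }\xi\in(\Ran Q)^K .
\]
Since $a(\xi_k)\Psi=0$, the anticommutation relations give
\begin{equation}\label{gram}
\Pi D=0,\qquad D^*D=\Gamma ,
\end{equation}
where $\Gamma$ acts on the index $k$. In the gauge associated with $h$, the equations of order $K$ with regularization $\eps\ge0$ are
\begin{equation}\label{W}
\left\{
\begin{aligned}
i\,\frac{dc_\sigma}{dt}&=\langle\Phi_\sigma,V\Psi\rangle,\\
i\,\frac{\partial\Phi}{\partial t}&=h\Phi+\zeta,\qquad \zeta=(\Gamma+\eps)^{-1}D^*V\Psi .
\end{aligned}\right.
\end{equation}
The components of $D^*V\Psi$ are the images under $Q$ of linear combinations of the functions $\big(|x|^{-1}\star(\bar\phi_k\cdot\phi_l)\big)\phi_j$, with coefficients quadratic in $c$. For $\eps=0$, System~\eqref{W} is equivalent to the Dirac--Frenkel variational principle. Multiplying $c$ by $\lambda$ amounts to multiplying $\eps$ by $|\lambda|^2$, so we do not normalize $\Psi$.

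\begin{prop}[{\cite[Theorem 4.1 and Proposition 6.1]{BCMT}}, \cite{MT}]\label{prop:ex}
Let the initial orbitals be orthonormal and belong to $H^1$.

\noindent(i) If $\eps>0$, then \eqref{W} has a unique global solution with $\Phi$ continuous in $H^1$.

\noindent(ii) If $\eps=0$ and $\Gamma(0)$ is invertible, there is a unique such solution on a maximal interval $[0,T^*)$. It conserves the energy. If $T^*<\infty$, then $\limsup_{t\to T^*}\|\Gamma(t)^{-1}\|=\infty$.

In both cases the orbitals stay orthonormal and $\|\Psi\|$ is constant.
\end{prop}

These results are written in the references for $q=1$ and initial data of full rank. Their proofs use only Hardy's inequality, Strichartz estimates and a bound on $(\Gamma+\eps)^{-1}$. They are therefore unaffected by a spin index and, when $\eps>0$, by the rank of $\Gamma(0)$.

\begin{lem}[The defect]\label{lem:defect}
Along a solution of \eqref{W}, set $R=(1-\Pi)V\Psi-D\zeta$. Then
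\begin{equation}\label{duh}
\Psi(t)=e^{-it\HH}\Psi(0)+i\int_0^te^{-i(t-s)\HH}R(s)\,ds,
\end{equation}
\begin{equation}\label{Rprop}
\Pi R=0,\qquad D^*R=\eps\,\zeta,\qquad \|R\|\le\|(1-\Pi)V\Psi\| .
\end{equation}
\end{lem}

\begin{proof}
By Hardy's inequality, $V\Psi$ and $\zeta$ are continuous in $L^2$. Hence $e^{ith}\Phi$ and $e^{it\HH_0}\Psi$ are $C^1$ in $L^2$, and the product rule gives
\[
i\partial_t\Psi=\HH_0\Psi+\Pi V\Psi+D\zeta=\HH\Psi-R .
\]
Testing against $e^{-it\HH}\Theta$ with $\Theta\in H^2$ yields \eqref{duh}. The two identities in \eqref{Rprop} follow from \eqref{gram}. The operator $B=D(\Gamma+\eps)^{-1}D^*$ has its range in $\Ran(1-\Pi)$, and it has the same non-zero spectrum as $\Gamma(\Gamma+\eps)^{-1}$. Thus $0\le B\le1-\Pi$, and $R=(1-\Pi-B)V\Psi$ satisfies the inequality.
\end{proof}

\subsection{Continuation after a loss of rank}
Let $\eps=0$ and $T^*<\infty$. By conservation of the energy, $\Psi$ is bounded in $H^1$, and so $R$ is bounded in $L^2$. By \eqref{duh}, $\Psi(t)$ has a limit $\Psi(T^*)$ in $L^2$, and this limit belongs to $H^1$. The eigenvalues of $\gamma_\Psi$ depend continuously on $\Psi$. Hence Proposition~\ref{prop:ex}(ii) shows that $\Psi(T^*)$ has rank $K'<K$. The range of its density operator is contained in $H^1$, and we restart \eqref{W} with $K'$ orbitals spanning this range.

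This can happen only finitely many times, because $\Gamma$ is a constant multiple of the identity when the rank is $N$. In this way every state of finite rank in $H^1$ generates a global solution, which satisfies \eqref{duh}, and \eqref{Rprop} for all but finitely many times. Below, a \emph{solution} with $\eps=0$ is understood in this sense. The estimates hold in particular on $[0,T^*)$, whatever continuation is chosen.

\subsection{An a priori estimate}

\begin{lem}\label{lem:apriori}
Let $F\in L^1(0,T;L^2_\wedge)$ and
\[
e(t)=e^{-it\HH}e_0+i\int_0^te^{-i(t-s)\HH}F(s)\,ds,\qquad \rho(t)=\|e_0\|+\int_0^t\|F(s)\|\,ds .
\]
Then, for $0\le t\le T$,
\begin{equation}\label{smooth}
\|e(t)\|\le\rho(t),\qquad\int_0^t\|Ve(s)\|\,ds\le C\rho(t).
\end{equation}
If moreover $\|F\|\le\kappa\|Ve\|+g$ almost everywhere, with $g\ge0$ integrable, then
\begin{equation}\label{master}
\rho(t)\le C_\kappa\Big(\|e_0\|+\int_0^tg(s)\,ds\Big).
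\end{equation}
\end{lem}

\begin{proof}
The Kato--Yajima estimate \cite{KY} states that
\[
\int_\R\big\||x|^{-1}e^{it\Delta}f\big\|^2dt\le C\|f\|^2,\qquad f\in L^2(\R^3).
\]
The total potential $W=\HH+\frac12\Delta$ is a linear combination of functions $|\ell_\alpha|^{-1}$, where $\ell_\alpha$ is $x_i-x_j$ or $x_i-y_m$. After a rigid change of variables, the same estimate holds in $\R^{3N}$ for each $|\ell_\alpha|^{-1}$, since the free group in the remaining variables is unitary. For $f\in H^2$ the quantity
\[
Z=\sum_\alpha\big\||\ell_\alpha|^{-1}e^{-it\HH}f\big\|_{L^2(0,\tau;L^2)}
\]
is finite. Duhamel's formula and Minkowski's inequality give
\[
Z\le C\|f\|+C\|We^{-it\HH}f\|_{L^1(0,\tau;L^2)}\le C\|f\|+C\sqrt\tau\,Z .
\]
We absorb the last term for small $\tau$, iterate in time, and extend by density. This gives $\|Ve^{-it\HH}f\|_{L^2(0,T;L^2)}\le C\|f\|$ for all $f\in L^2$. By Fubini's theorem and the Cauchy--Schwarz inequality,
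\[
\int_0^t\|Ve\|\,ds\le C\|e_0\|+C\int_0^t\sqrt{t-s}\,\|F(s)\|\,ds ,
\]
and \eqref{smooth} follows. For any $\theta>0$ we have $\sqrt{t-s}\le\theta+(t-s)/\theta$, so the last integral is at most $\theta\rho(t)+\theta^{-1}\int_0^t\rho$. Choose $\theta$ with $C\kappa\theta\le\frac12$. The assumption on $F$ then gives
\[
\rho(t)\le C_\kappa\Big(\|e_0\|+\int_0^tg+\int_0^t\rho\Big),
\]
and Gronwall's lemma yields \eqref{master}.
\end{proof}

\section{Convergence of the regularized equations}\label{sec:reg}

Let $\Phi(0)$ be any orthonormal family of $K$ functions in $H^1$. The coefficients $c_\sigma(0)=\langle\Phi_\sigma(0),\Psi^0\rangle$ are obtained by projection, and unoccupied orbitals are allowed. We set
\[
P^0(t)=e^{-ith}P(0)e^{ith},\qquad \Pi^0(t)=P^0(t)^{\otimes N},
\]
and we introduce the \emph{truncation error}
\[
\beta=\big\|(1-\Pi^0(0))\Psi^0\big\|+\int_0^T\big\|(1-\Pi^0(t))V\Psi_E(t)\big\|\,dt .
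\]
It is finite by \eqref{smooth}. It depends only on the exact solution and on the initial orbitals.

\begin{thm}[Error bound without conditions on the occupation numbers]\label{th:reg}
For every $T>0$ there is a constant $C_*$, depending only on $T$, $N$, $q$ and the nuclei, with the following property. For every normalized $\Psi^0\in L^2_\wedge$, every $K\ge N$ and every $\eps>0$ with $C_*\beta\le\eps\le1$, the solution of \eqref{W} satisfies
\[
\sup_{0\le t\le T}\|\Psi(t)-\Psi_E(t)\|\le C_*\beta .
\]
\end{thm}

\begin{cor}\label{cor:reg}
Let $\Phi(0)$ consist of the first $K$ elements of an orthonormal basis of $\hh$ contained in $H^1$, and let $\beta_K$ be the truncation error.

\noindent(i) For every $\Psi^0$ we have $\beta_K\to0$. Hence $\Psi\to\Psi_E$ in $C^0([0,T];L^2)$ as $K\to\infty$, uniformly for $\eps\in(0,1]$ with $\eps\ge C_*\beta_K$.

\noindent(ii) Take the Hermite basis, ordered by increasing degree, and assume that $\Psi^0\in H^2$ and $|X|\Psi^0\in L^2$, where $X=(x_1,\dots,x_N)$. Let $0<\alpha<1/12$. Then for $K$ large enough the error is at most $K^{-\alpha}$, for all $\eps\in[K^{-\alpha},1]$.
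\end{cor}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
We take $C_*\ge1$, so that $\beta\le1$.

\smallskip
\emph{Step 1: a reference solution.} Let $\Psi_G$ be obtained from \eqref{W}, with the same initial data, by setting $\zeta=0$. The orbitals then evolve under $h$, and the coefficients solve a linear differential equation with continuous coefficients. Thus $\Pi^0\Psi_G=\Psi_G$, and \eqref{duh} holds with defect $R_G=(1-\Pi^0)V\Psi_G$. We have
\[
\|R_G\|\le\|V(\Psi_G-\Psi_E)\|+\|(1-\Pi^0)V\Psi_E\| .
\]
Lemma~\ref{lem:apriori} gives
\begin{equation}\label{gal}
\sup_{[0,T]}\|\Psi_G-\Psi_E\|+\int_0^T\|R_G\|\,dt\le C\beta,\qquad \int_0^T\|V\Psi_G\|\,dt\le C .
\end{equation}
We now compare $\Psi$ with $\Psi_G$. Let
\[
e=\Psi-\Psi_G,\qquad b^2=\|QP^0\|_{HS}^2=K-\Tr(PP^0),\qquad d^2=\|e\|^2+\eps b^2 ,
\]
and let $d_*(t)=\max_{[0,t]}d$. The function $d$ is continuous and $d(0)=0$.

\smallskip
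\emph{Step 2: size of the defect.} By \eqref{PiQ}, the operator norm of $(1-\Pi)\Pi^0$ is at most $\sqrt N\,b$. Hence
\[
\|R\|\le\|(1-\Pi)V\Psi\|\le\|Ve\|+\|R_G\|+\sqrt N\,b\,\|V\Psi_G\| .
\]
We apply Lemma~\ref{lem:apriori} with $F=R-R_G$ and $e_0=0$. Together with \eqref{gal}, it gives
\begin{equation}\label{intR}
\int_0^t\|R\|\,ds\le C\big(\beta+\eps^{-1/2}d_*(t)\big).
\end{equation}

\emph{Step 3: cancellation.} Since $\Pi\Psi=\Psi$ and $\Pi R=0$,
\[
\frac d{dt}\|e\|^2=-2\im\langle e,R-R_G\rangle=2\im\langle(1-\Pi)\Psi_G,R\rangle+2\im\langle e,R_G\rangle .
\]
Next, $b^2=K-\sum_k\langle\phi_k,P^0\phi_k\rangle$, and $P^0$ is transported by $h$. With $\xi_k=QP^0\phi_k$, the second equation in \eqref{W} gives $\frac d{dt}b^2=-2\im\langle\xi,\zeta\rangle$. We use $\eps\zeta=D^*R$ and $D\xi=\sum_iQ_iP^0_i\Psi$, and obtain
\begin{equation}\label{ident}
\frac d{dt}d^2=2\im\langle Y,R\rangle+2\im\langle e,R_G\rangle,\qquad Y=(1-\Pi)\Psi_G-\sum_iQ_iP_i^0\Psi .
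\end{equation}

The vector $Y$ is of second order. Indeed, let $\mathcal N=\sum_iQ_i$. Then $1-\Pi=\mathcal N-(\mathcal N-1)_+$, and
\[
0\le(\mathcal N-1)_+\le\tfrac12\mathcal N(\mathcal N-1)=\sum_{i<j}Q_iQ_j ,
\]
all these operators being functions of $\mathcal N$. Since $P_i^0\Psi_G=\Psi_G$,
\[
Y=-\sum_iQ_iP_i^0e-(\mathcal N-1)_+\Psi_G .
\]
Since $Q_j\Psi=0$, we also have $Q_iQ_j\Psi_G=-Q_iP_i^0Q_je$ for $i\ne j$. Therefore
\begin{equation}\label{second}
\|Y\|\le N^2\,b\,\|e\|\le N^2\eps^{-1/2}d^2 .
\end{equation}

\emph{Step 4: conclusion.} We integrate \eqref{ident} and use \eqref{gal}, \eqref{intR} and \eqref{second}. For some constant $C_1$,
\[
d_*^2\le C_1\Big(\frac\beta{\sqrt\eps}+\frac{d_*}\eps\Big)d_*^2+C_1\beta\,d_* .
\]
Choose $C_*\ge\max(4C_1,16C_1^2)$. Then $C_1\beta/\sqrt\eps\le\frac14$. As long as $d_*\le\eps/(4C_1)$, the inequality yields
\[
d_*\le2C_1\beta\le\eps/(8C_1).
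\]
By continuity, this bound holds on the whole of $[0,T]$. We conclude with \eqref{gal}, after enlarging $C_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
For each $t$ we have $\Pi^0(t)\to1$ strongly, so (i) follows by dominated convergence.

For (ii), let $6\alpha<s<1/2$, and let $X^s=H^s\cap\langle x\rangle^{-s}L^2$ be the domain of $(1-\Delta+|x|^2)^{s/2}$ in $\hh$. The $K$-th eigenvalue of the oscillator is of order $K^{1/3}$. Hence
\[
\|(1-P(0))f\|\le CK^{-s/6}\|f\|_{X^s}.
\]
The group $e^{-ith}$ is uniformly bounded on $H^1$. From $i[h,x]=-i\nabla$ we get
\begin{equation}\label{moment}
\big\||x-y|e^{-ith}f\big\|\le\big\||x-y|f\big\|+C|t|\,\|f\|_{H^1},\qquad y\in\R^3 .
\end{equation}
So $e^{-ith}$ is bounded on $X^1$ for $|t|\le T$, and on $X^s$ by interpolation. In the same way, $\|\Psi_E\|_{H^2}+\||X|\Psi_E\|$ is bounded on $[0,T]$.

Multiplication by $|x|^{-1}$ maps $H^2(\R^3)$ into $H^s(\R^3)$. This takes care of the terms $v_{1j}$, and Hardy's inequality takes care of the other ones. Thus $V\Psi_E$ is bounded in $H^s$ with respect to $x_1$. By Hardy's inequality and an integration by parts,
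\[
\|\langle X\rangle^{1/2}V\Psi_E\|\le C\|\langle X\rangle^{1/2}\Psi_E\|_{H^1}\le C\big(\|\langle X\rangle\Psi_E\|+\|\Psi_E\|_{H^2}\big).
\]
Hence $\Psi^0$ and $e^{ith_1}V\Psi_E(t)$ are bounded in $X^s$ with respect to $x_1$. By \eqref{PiQ} and antisymmetry, $\beta_K=O(K^{-s/6})$, and Theorem~\ref{th:reg} applies.
\end{proof}

\section{Convergence without regularization}\label{sec:main}

We now allow every $\eps\ge0$, the case of interest being $\eps=0$. Unoccupied orbitals are then no longer available, and the non-degeneracy has to be carried by the initial state.

Fix an orthonormal basis of $\hh$ contained in $H^1$. Let $\Pi_n$ be the projector onto the determinants built on its first $n$ elements. With $E_*$ the bottom of the spectrum of $\HH$ in $L^2_\wedge$, set
\[
S_n=e^{-(\HH-E_*)/n}\,\Pi_n .
\]
These operators are contractions and converge strongly to the identity. The range of $S_n$ is a finite-dimensional subspace of $\Dom(\HH^\infty)=\bigcap_k\Dom(\HH^k)$.

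\begin{thm}[Convergence for every initial state]\label{th:main}
There exist numbers $\eta_n>0$ and vectors $\Xi_n$ of finite rank, with orbitals in $C_c^\infty$ and $\|\Xi_n\|\le1/n$, which do not depend on $\Psi^0$ and have the following property. Let $\Psi^0\in L^2_\wedge$ be normalized. Every solution of \eqref{W}, of any order and with any $\eps\ge0$, such that
\begin{equation}\label{near}
\|\Psi(0)-S_n\Psi^0-\Xi_n\|\le\eta_n
\end{equation}
satisfies
\[
\sup_{0\le t\le n}\|\Psi(t)-\Psi_E(t)\|\le\|S_n\Psi^0-\Psi^0\|+\frac2n .
\]
In particular, there are integers $n(K)\to\infty$, independent of $\Psi^0$, such that the unregularized solutions issued from the states
\[
\Psi_K(0)=\Pi_K\big(S_{n(K)}\Psi^0+\Xi_{n(K)}\big),
\]
which have rank at most $K$, converge to $\Psi_E$ in $L^2$, uniformly on bounded time intervals.
\end{thm}

The theorem follows from the next statement.

\begin{prop}\label{prop:main}
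Let $\VV$ be a bounded subset of a finite-dimensional subspace of $\Dom(\HH^\infty)\cap L^2_\wedge$, and let $T,\delta>0$. There exist $\eta\in(0,\delta]$ and a vector $\Xi$ of finite rank, with orbitals in $C_c^\infty$ and $\|\Xi\|\le\delta$, such that the following holds. If $\Theta\in\VV$ and $\Psi$ is a solution of \eqref{W} with $\|\Psi(0)-\Theta-\Xi\|\le\eta$, then
\[
\sup_{0\le t\le T}\|\Psi(t)-e^{-it\HH}\Theta\|\le2\delta .
\]
\end{prop}

In the rest of this section, constants may depend also on $\VV$ and $\delta$. They do not depend on $\eta$.

\subsection{Domination of the interaction term}
We look for a single trace-class operator which, transported by $h$, controls the orbitals of $v_{12}e^{-it\HH}\Theta$ at all times. This rests on the following regularity property, proved in the Appendix.

\begin{lem}\label{lem:holder}
Let $\Theta\in\Dom(\HH^\infty)$. The function $G(t)=e^{it(h_1-h_2)}\,v_{12}\,e^{-it\HH}\Theta$, with values in $\hh^{\otimes N}$, is H\"older continuous with exponent $1/2$ on $[0,T]$.
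\end{lem}

The unitary $e^{-ith_2}$ does not change the reduced density of the first particle. It is inserted to cancel the second derivatives of $v_{12}$. An exponent larger than $1/2$ would lead to a linear bound in the next lemma. At $1/2$ we obtain instead the modulus
\[
\omega(x)=\inf_{J=0,1,2,\dots}\big\{(J+2)\log(J+2)\,x+2^{-J/2}\big\},\qquad x\ge0 .
\]
It is continuous, concave and non-decreasing. It satisfies $\omega(0)=0$, $\omega(x)\ge x$, and $\omega(\lambda x)\le\lambda\omega(x)$ for $\lambda\ge1$. Taking $J$ close to $2\log_2(1/x)$, we see that $\omega(x)\le Cx\log(1/x)\log\log(1/x)$ for small $x$. Therefore
\begin{equation}\label{osgood}
\int_0^1\frac{dx}{\omega(x)}=+\infty .
\end{equation}

\begin{lem}\label{lem:dom}
There is an operator $A\ge0$ on $\hh$, with $\Tr A\le\delta^2$, such that for all $\Theta\in\VV$, all $t\in[0,T)$ and all orthogonal projectors $Q$,
\[
\|Q_1v_{12}e^{-it\HH}\Theta\|\le C\,\omega\Big(\big[\Tr(Qe^{-ith}Ae^{ith})\big]^{1/2}\Big).
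\]
\end{lem}

\begin{proof}
It is enough to treat a single vector $\Theta$ and to find $A$ with finite trace. Indeed, we may then add the operators associated with a basis of the span of $\VV$, and multiply the sum by a small constant.

Let $G$ be as in Lemma~\ref{lem:holder} and let $\widetilde Q=e^{ith}Qe^{-ith}$. The left-hand side equals $\|\widetilde Q_1G(t)\|$. For $g\in\hh^{\otimes N}$ let $\gamma[g]$ be the partial trace of $|g\rangle\langle g|$ over the particles $2,\dots,N$, so that $\|\widetilde Q_1g\|^2=\Tr(\widetilde Q\gamma[g])$. For $j\ge1$ and $0\le k<2^{j-1}$, put
\[
g_{j,k}=G\big((2k+1)2^{-j}T\big)-G\big(2k\,2^{-j}T\big),\qquad A_j=\sum_k\gamma[g_{j,k}],
\]
and let $A_0=\gamma[G(0)]$. By Lemma~\ref{lem:holder}, $\|g_{j,k}\|^2\le C2^{-j}$, hence $\Tr A_j\le C$. The operator
\[
A=\sum_{j\ge0}w_jA_j,\qquad w_j=\frac1{(j+2)\log^2(j+2)},
\]
is therefore trace class.

Let $t_j=2^{-j}T\lfloor2^jt/T\rfloor$. Then $t_0=0$, and $G(t_j)-G(t_{j-1})$ is either zero or one of the $g_{j,k}$. For every $J$, the Cauchy--Schwarz inequality gives
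\begin{align*}
\|\widetilde Q_1G(t)\|&\le\sum_{j=0}^J\big[\Tr(\widetilde QA_j)\big]^{1/2}+\|G(t)-G(t_J)\|\\
&\le(J+2)\log(J+2)\,\big[\Tr(\widetilde QA)\big]^{1/2}+C2^{-J/2}.
\end{align*}
It remains to take the infimum over $J$.
\end{proof}

\subsection{Spectator configurations}
We now build a state which hardly interacts, and whose density operator contains $A$.

\begin{lem}\label{lem:seed}
Let $A$ be as in Lemma~\ref{lem:dom} and let $\eta>0$. There is a vector $\Xi\in L^2_\wedge$ of finite rank, with orbitals in $C_c^\infty$ and $\|\Xi\|\le\delta$, such that $\Xi_f(t)=e^{-it\HH_0}\Xi$ satisfies
\begin{equation}\label{seed1}
\|V\Xi_f(t)\|\le\eta,
\end{equation}
\begin{equation}\label{seed2}
\big[\Tr(Qe^{-ith}Ae^{ith})\big]^{1/2}\le\sqrt N\,\big\|Q_1\big(e^{-it\HH}\Theta+\Xi_f(t)\big)\big\|+\eta ,
\end{equation}
for all $t\in[0,T]$, all $\Theta\in\VV$ and all orthogonal projectors $Q$.
\end{lem}

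\begin{proof}
We truncate the spectral decomposition of $A$ and approximate the remaining eigenvectors. This gives unit vectors $f_1,\dots,f_p\in C_c^\infty$ and numbers $a_j>0$, with $\sum a_j^2\le\delta^2$, such that
\begin{equation}\label{trunc}
\big[\Tr(QA)\big]^{1/2}\le\Big(\sum_{j=1}^pa_j^2\|Qf_j\|^2\Big)^{1/2}+\frac\eta2
\end{equation}
for every orthogonal projector $Q$. This family is now fixed.

Take a normalized function $g\in C_c^\infty$, a unit vector $u\in\R^3$ and a large number $L$. Set
\[
g_{j,l}=g\big(\cdot-(jN+l)Lu\big),\qquad 1\le j\le p,\quad1\le l\le N-1 .
\]
For large $L$ the supports of these functions are disjoint from each other and from those of the $f_j$. With normalized Slater determinants, we define
\[
\Upsilon_j=g_{j,1}\wedge\dots\wedge g_{j,N-1},\qquad \Xi=\sum_{j=1}^pa_j\,f_j\wedge\Upsilon_j .
\]
The $p$ determinants are orthonormal, so that $\|\Xi\|\le\delta$. Under $\HH_0$ each orbital evolves by $e^{-ith}$, and all orthogonality relations are preserved.

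\smallskip
\emph{Proof of \eqref{seed1}.} Let $\varphi$ and $\varphi'$ be two orbitals of the same determinant, at time $t\le T$. Their initial centers $y$ and $y'$ satisfy $|y-y'|\ge L$, where $f_j$ is regarded as centered at the origin. Their $H^1$ norms are bounded uniformly in $L$ and $t$. By \eqref{moment}, so are $\||x-y|\varphi\|$ and $\||x-y'|\varphi'\|$.

At each point $(x_1,x_2)$, one of the three distances $|x_1-x_2|$, $|x_1-y|$, $|x_2-y'|$ is at least $L/3$. In the first region $v_{12}\le3/L$. In the second one we apply Hardy's inequality in $x_2$ and Chebyshev's inequality in $x_1$. The third one is symmetric to the second. We find $\|v_{12}\,\varphi\otimes\varphi'\|=O(1/L)$, and \eqref{seed1} holds for large $L$.

\smallskip
\emph{Proof of \eqref{seed2}.} Let $\Lambda_t:\hh^{\otimes N}\to\hh^p$ be the map whose $j$-th component is the partial scalar product with $\Upsilon_j(t)$ in the particles $2,\dots,N$. It is a contraction, because the $\Upsilon_j(t)$ are orthonormal. It satisfies $\Lambda_tQ_1=Q\Lambda_t$. By the orthogonality relations,
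\[
\Lambda_t\Xi_f(t)=N^{-1/2}\big(a_je^{-ith}f_j\big)_{1\le j\le p}.
\]
Consequently
\[
N^{-1/2}\Big(\sum_ja_j^2\|Qe^{-ith}f_j\|^2\Big)^{1/2}\le\big\|Q_1\big(e^{-it\HH}\Theta+\Xi_f(t)\big)\big\|+\|\Lambda_te^{-it\HH}\Theta\| .
\]
The last term equals $\|\Lambda_0e^{it\HH_0}e^{-it\HH}\Theta\|$. As $L\to\infty$, each $\Upsilon_j$ tends weakly to zero, so $\Lambda_0$ tends strongly to zero. The vectors $e^{it\HH_0}e^{-it\HH}\Theta$, for $t\in[0,T]$ and $\Theta\in\VV$, form a relatively compact set. The last term is thus at most $\eta/(2\sqrt N)$ for large $L$, uniformly in $t$ and $\Theta$. We conclude with \eqref{trunc}, applied to $e^{ith}Qe^{-ith}$.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\eta>0$, to be chosen at the end, and let $\Xi$ be given by Lemma~\ref{lem:seed}. Set
\[
e(t)=\Psi(t)-e^{-it\HH}\Theta-\Xi_f(t).
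\]
Since $i\partial_t\Xi_f=\HH\Xi_f-V\Xi_f$, the function $e$ has the form considered in Lemma~\ref{lem:apriori}, with $F=R-V\Xi_f$ and $\|e_0\|\le\eta$. Let $\rho$ be the associated function.

Let $Q=Q(t)$ be the projector onto the orthogonal complement of the orbitals of $\Psi(t)$. Then $Q_1\Psi=0$, and hence $Q_1v_{ij}\Psi=0$ for $i,j\ne1$. By \eqref{Rprop}, \eqref{PiQ} and antisymmetry,
\[
\|R\|\le\sqrt N\,\|Q_1V\Psi\|\le\kappa\,\|Q_1v_{12}\Psi\|,\qquad\kappa=\sqrt N\,(N-1).
\]
As $0\le v_{12}\le V$, estimate \eqref{seed1} gives
\[
\|F\|\le\kappa\|Ve\|+(\kappa+1)\eta+\kappa\,\|Q_1v_{12}e^{-it\HH}\Theta\| .
\]
On the other hand, $Q_1(e^{-it\HH}\Theta+\Xi_f)=-Q_1e$. By Lemma~\ref{lem:dom} and \eqref{seed2},
\[
\|Q_1v_{12}e^{-it\HH}\Theta\|\le C\,\omega\big(\sqrt N\|e\|+\eta\big).
\]
Thus $\|F\|\le\kappa\|Ve\|+C\omega(\rho+\eta)$ almost everywhere. This bound no longer involves the orbitals. By \eqref{master}, the function $r=\rho+\eta$ satisfies
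\[
r(t)\le C_2\eta+C_2\int_0^t\omega(r(s))\,ds ,
\]
with $C_2\ge1$ independent of $\eta$, $K$ and $\eps$.

Call $\bar r(t)$ the right-hand side. Then $\bar r'\le C_2\,\omega(\bar r)$, whence
\[
\int_{C_2\eta}^{\bar r(T)}\frac{dx}{\omega(x)}\le C_2T .
\]
By \eqref{osgood} we can choose $\eta<\delta/C_2$ so small that $\int_{C_2\eta}^\delta dx/\omega(x)>C_2T$. Then $\|e(t)\|\le\bar r(T)<\delta$ on $[0,T]$. Since $\|\Xi_f(t)\|\le\delta$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We apply Proposition~\ref{prop:main} to the unit ball $\VV_n$ of $\Ran S_n$, with $T=n$, $\delta=1/n$ and $\Theta=S_n\Psi^0$. Since $e^{-it\HH}$ is unitary, this gives the estimate.

The set $\VV_n+\Xi_n$ is compact, and $\Pi_K\to1$ strongly. Hence there is an integer $K_n$, independent of $\Psi^0$, such that $\Pi_K(S_n\Psi^0+\Xi_n)$ satisfies \eqref{near} for all $K\ge K_n$. For large $K$, we take for $n(K)$ the largest $n\le K$ such that $K_n\le K$.
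\end{proof}

\section{An obstruction to unconditional convergence}\label{sec:no}

Theorem~\ref{th:reg} uses initial orbitals that fill the one-particle space, and Theorem~\ref{th:main} uses a correction. We show that it is not enough for the initial states to converge. The mechanism is the preservation of a symmetry of the orbitals, which is familiar in computations with self-consistent methods.

\begin{thm}\label{th:no}
Assume that there is a single nucleus, located at the origin. Let $\hh_{\rm rad}$ be the space of radial functions, and let $\Psi^0\in H^2\cap\bigwedge^N\hh_{\rm rad}$ be normalized. There exist $\mu,t_0>0$ such that every solution of \eqref{W} with radial initial orbitals, of any order and with any $\eps\ge0$, satisfies
\[
\|\Psi(t)-\Psi_E(t)\|\ge\mu t,\qquad0\le t\le t_0 .
\]
\end{thm}

\begin{proof}
The group $e^{-ith}$ preserves $\hh_{\rm rad}$. If the orbitals are radial, so are the potentials $|x|^{-1}\star(\bar\phi_k\cdot\phi_l)$, and therefore so is $\zeta$. The fixed point argument for \eqref{W} can thus be carried out among radial orbitals. By uniqueness the orbitals remain radial, and this persists at each restart.

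Let $\Pi_{\rm rad}$ be the projector onto $\hh_{\rm rad}^{\otimes N}$. It commutes with $\HH_0$, and $\Pi_{\rm rad}\Psi(t)=\Psi(t)$. Hence
\[
\|\Psi(t)-\Psi_E(t)\|\ge\|(1-\Pi_{\rm rad})\Psi_E(t)\|=t\,\|(1-\Pi_{\rm rad})V\Psi^0\|+o(t),
\]
where $o(t)$ depends only on the exact solution.

Suppose that $(1-\Pi_{\rm rad})V\Psi^0=0$. Then both $\Psi^0$ and $V\Psi^0$ are invariant under $x_1\mapsto-x_1$. So
\[
V(-x_1,x_2,\dots,x_N)-V(x_1,x_2,\dots,x_N)
\]
vanishes on a set of positive measure. This function is real-analytic on a connected open set of full measure, and it is unbounded. We reach a contradiction.
\end{proof}

\begin{rem}
Split an orthonormal sequence of radial Schwartz functions into consecutive blocks of $N$ elements, and let $\Phi^{(j)}$ be the determinant of the $j$-th block. Let $\Psi^0=\sum_jc_j\Phi^{(j)}$, where the $c_j>0$ decrease strictly and fast enough for the series to converge in the Schwartz space. The given functions are then the natural orbitals of $\Psi^0$. The partial sums are the truncations of $\Psi^0$ on its most occupied natural orbitals. They have full rank $K=N,2N,\dots$ and converge to $\Psi^0$ in every Sobolev norm. By Theorem~\ref{th:no}, the corresponding MCTDHF solutions do not converge to $\Psi_E$.
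\end{rem}

\section{Extensions}\label{sec:ext}

\subsection{The exponential regularization}
The matrix $\Gamma+\eps$ is often replaced by $\Gamma_\eps=\Gamma+\eps e^{-\Gamma/\eps}$ \cite{BJWM}. We have $\Gamma_\eps\ge\Gamma$ and $\Gamma_\eps\ge\eps$. The inequality in \eqref{Rprop} is therefore still true, and Theorems~\ref{th:main} and~\ref{th:no} are unchanged.

The cancellation in \eqref{ident} is lost, but convergence for every state persists. Indeed $\|\zeta\|\le\eps^{-1/2}\|(1-\Pi)V\Psi\|$, and $b=\|(1-P^0)\Phi\|\le\int_0^t\|\zeta\|$. With $e=\Psi-\Psi_E$,
\[
\|(1-\Pi)V\Psi\|\le\|Ve\|+\|(1-\Pi^0)V\Psi_E\|+\sqrt N\,b\,\|V\Psi_E\| .
\]
Lemma~\ref{lem:apriori} gives
\[
\|e(t)\|+\sqrt\eps\,b(t)\le C\beta+C\int_0^tb\,\|V\Psi_E\|\,ds .
\]
By Gronwall's lemma and \eqref{smooth}, the error is at most $C\beta e^{C/\sqrt\eps}$, for every $\eps\in(0,1]$.

\subsection{States which need no correction}
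Let $\mathcal O_n\subset L^2_\wedge$ be the set of vectors having a neighborhood from which every solution of \eqref{W} stays within $1/n$ of $e^{-it\HH}\Psi(0)$ on $[0,n]$. This set is open. It is also dense: by Proposition~\ref{prop:main} with $\VV=\{\Theta\}$ and $\delta\le1/(4n)$, it contains $\Theta+\Xi$. If $\Psi^0$ belongs to the dense $G_\delta$ set $\bigcap_n\mathcal O_n$, then any sequence of solutions whose initial states tend to $\Psi^0$ converges to $\Psi_E$. The failure in Theorem~\ref{th:no} is thus exceptional in the sense of Baire in $L^2$.

\subsection{What is not proved}
All our estimates are in $L^2$. The corrections $\Xi_n$ are small in $L^2$, and we have no bound on their energy. We do not know whether they can be made small in $H^1$. Theorem~\ref{th:main} gives no useful rate in $K$, and we do not claim that the exponent in Corollary~\ref{cor:reg} is optimal.

\section*{Appendix -- Proof of Lemma~\ref{lem:holder}}
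\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Local bounds}
Let $f(r)=r/(1+r)$ and
\[
\mathcal J=\frac12\sum_{i<j}f(|x_i-x_j|)-\sum_{i,m}z_mf(|x_i-y_m|).
\]
In $\R^3$ we have $\Delta f=2r^{-1}(1+r)^{-3}$. Hence $\mathcal J$, $\nabla\mathcal J$ and $W-\frac12\Delta\mathcal J$ are bounded, where $W$ is the total potential. Moreover $|\nabla^2\mathcal J|\le C\sum_\alpha|\ell_\alpha|^{-1}$, with the notation of the proof of Lemma~\ref{lem:apriori}.

For $\Theta\in\Dom(\HH^\infty)$, the functions $u_k=e^{-\mathcal J}\HH^k\Theta$ belong to $H^2$, by Hardy's inequality. They satisfy
\[
-\tfrac12\Delta u_k-\nabla\mathcal J\cdot\nabla u_k+\big(W-\tfrac12\Delta\mathcal J-\tfrac12|\nabla\mathcal J|^2\big)u_k=u_{k+1},
\]
an equation with bounded coefficients. We use the interior $L^r$ regularity theory \cite[Chapter 9]{GT}: for $2\le r<\infty$ and concentric balls $B'\Subset B$,
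\[
\|u_k\|_{W^{2,r}(B')}\le C\big(\|u_k\|_{L^r(B)}+\|u_{k+1}\|_{L^r(B)}\big)
\]
whenever the right-hand side is finite. The constant does not depend on the center of the balls.

Alternating this estimate with Sobolev's embedding, we go from $r=2$ to $r=6N$ in a finite number $m=m(N)$ of steps. Let $B_z$, $z\in\mathbb Z^{3N}$, be the unit cubes, and let $M_z=\|u_0\|_{W^{2,6N}(B_z)}$. The enlarged balls have bounded overlap, so that
\[
\sum_zM_z^2\le C\,[\Theta]^2,\qquad[\Theta]:=\sum_{k=0}^{m+2}\|\HH^k\Theta\| .
\]
Since $6N>3N$, both $u_0$ and $\nabla u_0$ are bounded by $CM_z$ on $B_z$. For $\Theta=e^{\mathcal J}u_0$ we deduce that, on $B_z$,
\begin{equation}\label{loc}
|\Theta|+|\nabla\Theta|\le CM_z,\qquad|\nabla^2\Theta|\le C|\nabla^2u_0|+CM_z\Big(1+\sum_\alpha|\ell_\alpha|^{-1}\Big).
\end{equation}

\subsection*{Splitting of the potential}
For $\lambda\ge1$ let $v_\lambda=(|x_1-x_2|^2+\lambda^{-2})^{-1/2}$. By scaling in the variable $x_1-x_2$, uniformly in $z$,
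\[
\int_{B_z}(v_{12}-v_\lambda)^2\le\frac C\lambda,\qquad\int_{B_z}\Big(|\nabla v_\lambda|^2+v_\lambda^2\,v_{12}^2\Big)\le C\lambda .
\]
Any other $\ell_\alpha$ can be used as a coordinate together with $x_1-x_2$. For such $\ell_\alpha$ we therefore have $\int_{B_z}v_\lambda^2(1+|\ell_\alpha|^{-2})\le C$. Finally $v_{12}\in L^s(B_z)$ for every $s<3$, and $6N>6$. H\"older's inequality thus gives $\int_{B_z}v_\lambda^2|\nabla^2u_0|^2\le CM_z^2$.

Since $\Delta_1v_\lambda=\Delta_2v_\lambda$ and $\nabla_2v_\lambda=-\nabla_1v_\lambda$,
\[
(h_1-h_2)(v_\lambda\Theta)=v_\lambda(h_1-h_2)\Theta-\nabla_1v_\lambda\cdot(\nabla_1+\nabla_2)\Theta .
\]
We insert \eqref{loc} and sum over $z$. We also use $\|v_\lambda\HH\Theta\|\le C\|\HH\Theta\|_{H^1}$. This gives
\begin{equation}\label{split}
\begin{gathered}
\|(v_{12}-v_\lambda)\Theta\|\le C\lambda^{-1/2}[\Theta],\\
\|(h_1-h_2)(v_\lambda\Theta)\|+\|v_\lambda\HH\Theta\|\le C\lambda^{1/2}[\Theta].
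\end{gathered}
\end{equation}

\subsection*{Conclusion}
The quantity $[\Theta]$ is conserved by $e^{-it\HH}$, and $t\mapsto e^{-it\HH}\Theta$ is $C^1$ in $H^2$. Let $G_\lambda(t)=e^{it(h_1-h_2)}v_\lambda e^{-it\HH}\Theta$. By \eqref{split},
\[
\|G(t)-G_\lambda(t)\|\le C\lambda^{-1/2}[\Theta],\qquad\|G_\lambda'(t)\|\le C\lambda^{1/2}[\Theta].
\]
For $0<|t-s|\le1$, the choice $\lambda=1/|t-s|$ yields
\[
\|G(t)-G(s)\|\le C\,[\Theta]\,|t-s|^{1/2}.
\]
For $|t-s|\ge1$ the same bound holds because $G$ is bounded.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BCMT} C. Bardos, I. Catto, N. J. Mauser and S. Trabelsi, Setting and analysis of the multi-configuration time-dependent Hartree--Fock equations, \emph{Arch. Ration. Mech. Anal.} 198 (2010), 273--330. Numbering as in arXiv:0903.3647.

\bibitem{BJWM} M. H. Beck, A. J\"ackle, G. A. Worth and H.-D. Meyer, The multiconfiguration time-dependent Hartree (MCTDH) method: a highly efficient algorithm for propagating wavepackets, \emph{Phys. Rep.} 324 (2000), 1--105.

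\bibitem{Caillat} J. Caillat, J. Zanghellini, M. Kitzler, O. Koch, W. Kreuzer and A. Scrinzi, Correlated multielectron systems in strong laser fields: a multiconfiguration time-dependent Hartree--Fock approach, \emph{Phys. Rev. A} 71 (2005), 012712.

\bibitem{CKL} G. Ceruti, J. Kusch and C. Lubich, A rank-adaptive robust integrator for dynamical low-rank approximation, arXiv:2104.05247.

\bibitem{CL} D. Conte and C. Lubich, An error analysis of the multi-configuration time-dependent Hartree method of quantum dynamics, \emph{ESAIM: M2AN} 44 (2010), 759--780.

\bibitem{FLLN} M. Feischl, C. Lasser, C. Lubich and J. Nick, Regularized dynamical parametric approximation, preprint (2024).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HBB} C. M. Hinz, S. Bauch and M. Bonitz, Instabilities and inaccuracies of multi-configuration time-dependent Hartree--Fock, \emph{J. Phys.: Conf. Ser.} 696 (2016), 012009.

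\bibitem{HOS} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and T. {\O}stergaard S{\o}rensen, Electron wavefunctions and densities for atoms, \emph{Ann. Henri Poincar\'e} 2 (2001), 77--100.

\bibitem{KY} T. Kato and K. Yajima, Some examples of smooth operators and the associated smoothing effect, \emph{Rev. Math. Phys.} 1 (1989), 481--496.

\bibitem{KLW} E. Kieri, C. Lubich and H. Walach, Discretized dynamical low-rank approximation in the presence of small singular values, \emph{SIAM J. Numer. Anal.} 54 (2016), 1020--1038.

\bibitem{KL} O. Koch and C. Lubich, Regularity of the multi-configuration time-dependent Hartree approximation in quantum molecular dynamics, \emph{ESAIM: M2AN} 41 (2007), 315--331.

\bibitem{LF} K.-S. Lee and U. R. Fischer, Truncated many-body dynamics of interacting bosons: a variational principle with error monitoring, arXiv:1301.2199.

\bibitem{Lubich} C. Lubich, On variational approximations in quantum molecular dynamics, \emph{Math. Comp.} 74 (2005), 765--779.

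\bibitem{Manthe} U. Manthe, The multi-configurational time-dependent Hartree approach revisited, \emph{J. Chem. Phys.} 142 (2015), 244109.

\bibitem{MT} N. J. Mauser and S. Trabelsi, $L^2$ analysis of the multi-configuration time-dependent Hartree--Fock equations, \emph{Math. Models Methods Appl. Sci.} 20 (2010), 2053--2073.

\bibitem{Mol} P. Molignini, M. A. Caracanhas, V. S. Bagnato and B. Chakrabarti, Stability and decay of macrovortices in rotating Bose gases beyond mean field, arXiv:2601.19987.

\end{thebibliography}
\end{document}
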